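\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ext}[1]{(#1\,d\sigma_j)^\vee}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Spherical restriction over finite fields: beyond the $L^2$ exponent,\\
and the failure of the localized conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and let $S_j\subseteq\F_q^d$ be a sphere of
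nonzero radius. Pham and Xue showed that, for even $d$, the extension estimate
$R_{S_j}^*(2\to r)\lesssim1$ holds exactly when $r\ge(2d+4)/d$. We go below this
exponent. In every dimension $d\ge8$, even or odd, we prove
$R_{S_j}^*(r\to r)\lesssim1$ for all $r>2(3d^2+2d-11)/(3d^2-4d-2)$. We also pass
the Stein--Tomas exponent in dimensions five and seven. The proof uses additive
energy and the polynomial method, and needs no automorphic input. We then
disprove the localized spherical restriction conjecture of Pham and Xue: it
fails by a power of $p$ in $\F_p^4$, and in every other even dimension. The full
range $r\ge2d/(d-1)$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $\F=\F_q$ have odd order and let $\chi$ be a nontrivial additive character of
$\F$. Let $Q$ be a nondegenerate quadratic form on $V=\F^d$, and let $B$ be the
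symmetric bilinear form with $B(x,x)=Q(x)$. For $j\in\F^\times$, let $d\sigma_j$
be the uniform probability measure on the sphere $S_j=\{\xi:Q(\xi)=j\}$. The
extension of $f:S_j\to\C$ is
\[
 \ext{f}(x)=\frac1{|S_j|}\sum_{\xi\in S_j}f(\xi)\chi(B(x,\xi)),\qquad x\in V.
\]
We give $V$ counting measure. The notation $R_{S_j}^*(u\to r)\lesssim1$ means that
\[
 \|\ext{f}\|_{L^r(V)}\le C\|f\|_{L^u(S_j,d\sigma_j)}
\]
with $C$ independent of $q$, $Q$, $j$ and $f$.

The study of such estimates goes back to Mockenhaupt and Tao~\cite{MT}. The
condition $r\ge2d/(d-1)$ is necessary even for $u=\infty$, and the restriction
conjecture predicts that it is sufficient for bounded functions. Iosevich and
Koh~\cite{IK} obtained the Stein--Tomas range $u=2$, $r\ge(2d+2)/(d-1)$. Pham and
Xue~\cite[Theorem~1.1]{PX1} proved $R_{S_j}^*(2\to3)\lesssim1$ in $\F_p^4$, using
Drinfeld's theorem on automorphic forms. They then treated all even dimensions
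and all odd $q$ in \cite[Theorem~1.1]{PX2}:
\begin{equation}\label{eq:PX}
 R_{S_j}^*(2\to r)\lesssim1\quad\Longleftrightarrow\quad r\ge\frac{2d+4}{d}
 \qquad(d\text{ even}).
\end{equation}
In odd dimensions they determined the sharp $L^u\to L^4$ estimates~\cite{PX3}.

Affine subspaces contained in $S_j$ make \eqref{eq:PX} sharp for $u=2$, so a
smaller $r$ requires a larger $u$. As far as we know, no estimate for spheres was
known, for any $u$, with $r<(2d+4)/d$ in even dimensions or with $r$ below the
Stein--Tomas exponent in odd dimensions. For the paraboloid, the range in
\eqref{eq:PX} was proved by Iosevich, Koh and Lewko~\cite{IKL} for even $d\ge8$,
and by Rudnev and Shkredov~\cite{RS} in $\F_p^4$. Lewko~\cite{Le} passed the
Stein--Tomas exponent for odd-dimensional paraboloids by means of Kakeya maximal
estimates.

It is convenient to write exponents as $r=2D/(D-1)$. The Stein--Tomas exponent,
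the exponent in \eqref{eq:PX}, and the conjectured exponent correspond to
$D=(d+1)/2$, $D=d/2+1$, and $D=d$. Put
\begin{equation}\label{eq:Dd}
 D_d=\begin{cases}
 \min\Big\{\dfrac{2d}3,\ \dfrac d2+1\Big\},&5\le d\le7,\\[3mm]
 \dfrac d2+1+\dfrac{d-4}{6(2d-3)},&d\ge8,
 \end{cases}
 \qquad r_d=\frac{2D_d}{D_d-1}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and $r>r_d$. Then $R_{S_j}^*(r\to r)\lesssim_{d,r}1$, uniformly over
all odd prime powers $q$, all nondegenerate forms $Q$, and all $j\ne0$. In
particular, for every $d\ge8$, this holds for
\[
 r>\frac{2(3d^2+2d-11)}{3d^2-4d-2},
\]
and this threshold is strictly smaller than $(2d+4)/d$.
\end{theorem}

The first few values are as follows. The range is new in every dimension
$d\ge5$ except $d=6$.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$d$&5&6&7&8&9&10\\
\midrule
Earlier exponent \cite{IK,PX2}&$3$&$8/3$&$8/3$&$5/2$&$5/2$&$12/5$\\
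Theorem~\ref{thm:main}&$20/7$&$8/3$&$18/7$&$197/79$&$100/41$&$103/43$\\
Conjectured exponent&$5/2$&$12/5$&$7/3$&$16/7$&$9/4$&$20/9$\\
\bottomrule
\end{tabular}
\end{center}

Pham and Xue proposed a different strengthening of their theorem, which keeps
$u=2$ and restricts the physical support. Let $q=p$ be prime and $d=2m$. Let
$\Lambda_{S_j}(\vartheta)$ be the least $\lambda\ge0$ such that
\[
 \|\ext{f}\|_{L^2(E)}\le p^\lambda\|f\|_{L^2(S_j,d\sigma_j)}
\]
for all $f$ and all $E\subseteq V$ with $|E|\le p^\vartheta$. Their localized
conjecture \cite[Conjectures~1.2 and~9.1]{PX1} concerns
$Q=x_1^2+\dots+x_d^2$. It predicts in particular that, as $p\to\infty$,
\begin{equation}\label{eq:conj}
 \sup_{j\ne0}\Lambda_{S_j}(\vartheta)\longrightarrow\frac{\vartheta-m}2,
 \qquad m\le\vartheta\le m+1.
\end{equation}
For $d=4$, they showed that the whole conjecture is equivalent to the case
$\vartheta=2$ of \eqref{eq:conj}. We show that \eqref{eq:conj} is false for every
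$\vartheta\in[m,m+1)$. Recall that $Q$ is \emph{split} if it is equivalent to
$u_1v_1+\dots+u_mv_m$.

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ with the following property. Let $m\ge1$ and
$m\le\vartheta<m+1$. For every sufficiently large prime $p$, every split form $Q$
on $\F_p^{2m}$, and every $j\ne0$,
\[
 \Lambda_{S_j}(\vartheta)\ge\frac{\vartheta-m}2+c\,(m+1-\vartheta).
\]
\end{theorem}

The sum of $2m$ squares is split when $p\equiv1\pmod4$, and the sum of four
squares is split for every odd $p$. This gives the following consequence.

\begin{corollary}
The localized spherical restriction conjecture is false in every even dimension.
In $\F_p^4$, we have $\Lambda_{S_j}(2)\ge c$ for all large primes $p$ and all
$j\ne0$.
\end{corollary}

\subsection{Main ideas}

Let $|f|\le1$, and let $F$ be the extension of $f$, scaled so that
$\|F\|_2\le1$. The critical case for \eqref{eq:PX} is that a constant proportion
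of the mass of $|F|^2$ lies on a set $E$ of size $q^{d/2+1}$. We exclude this case
by estimating the additive energy of $E$ from both sides.

\paragraph{Concentration forces additive energy.}
Apart from a multiple of the identity, the Fourier projection onto $S_j$ is an
average of operators that are Fourier transforms up to quadratic phases. If $F$
concentrates on $E$, then $E$ must have at least about $q^d|E|$ additive
quadruples. For $d\ge7$, this is much more than a random set of the critical size
has.

\paragraph{Bounded data limit additive energy.}
Let $w$ be $|F|^2$ with its highest peaks removed. A multiple of $w$ majorizes
$\1_E$. Since $f$ is bounded, the nonzero Fourier coefficients of $w$ are
$O(1/q)$. This alone gives $D=d/2+1$ for $d\ge6$. To go further, we show that few
coefficients can be this large. The main estimate is
\[
 \sum_{h\in\Omega}|\widehat w(h)|^2
 \lesssim q^{(d-3)/2}|\Omega|^{1/(2d-2)}+q^{-(d+1)/4}|\Omega|
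\]
for symmetric sets $\Omega\subseteq V\setminus\{0\}$.

\paragraph{Hyperplane sections.}
To prove this estimate, we multiply $F$ by a weight with frequencies in $\Omega$
and project back onto the sphere. This produces sums of hyperplane sections of
$S_j$. Distinct sections are almost orthogonal, but one section can occur many
times. Its occurrences correspond to points of $\Omega$ on a line, a conic, or an
isotropic plane. A single polynomial vanishing on $\Omega$ bounds these
multiplicities on average.

\paragraph{The counterexample.}
A large subset of $S_j$ that lies in a set of small doubling has a concentrated
extension. We obtain such a subset from the points $(u,u^{-1})$, where $u$ runs
over small units in a totally real field of degree comparable to $\log p$.

\subsection{Some remarks}

\paragraph{Sources of the methods.}
Projecting a weighted extension onto the sphere and subtracting the density of
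the sphere is the starting point of the refined fourth moment
in~\cite[Section~5]{PX1}. The separate treatment of peaks is also taken from
there, although we use a truncation in place of an orthogonal decomposition. We
apply Cauchy--Schwarz to a different pairing of the variables, and so avoid the
Hecke operator estimates. Additive energy has been used in this subject
since~\cite{MT}; see also~\cite{Le,IKL}. Our use of the energy of a set of large
values is reminiscent of Guth and Maynard~\cite{GM}. The vanishing argument is
that of Dvir~\cite{Dvir}, which was applied to curves in~\cite{EOT}. The passage
from $L^\infty$ to $L^r$ is the usual factorization argument with random
rotations, as in~\cite{Bo}.

\paragraph{Number fields.}
Class field towers were used in OpenAI's disproof of the unit distance
conjecture; see~\cite{ABG}. Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ}
used boxes of units to disprove the sum-product conjecture, and also reduced
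their examples modulo $p$. Theorem~\ref{thm:local} applies their construction to
the localized problem. For power losses in the related Euclidean
Mizohata--Takeuchi problem, see~\cite{CZ,CFK}.

\paragraph{What is not proved.}
Theorem~\ref{thm:main} falls well short of the conjectured value $D=d$, and it
gives no new range in dimensions four and six. Theorem~\ref{thm:local} does not
contradict the distance conjectures that motivated \eqref{eq:conj}.

Section~\ref{sec:prelim} collects the Fourier estimates.
Section~\ref{sec:mult} bounds the multiplicities, and Section~\ref{sec:spec} uses
them to control the large Fourier coefficients of $w$.
Theorems~\ref{thm:main} and~\ref{thm:local} are proved in
Sections~\ref{sec:main} and~\ref{sec:local}.

\section{Fourier preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:main}, we assume $d\ge5$ and write $S=S_j$.
Implied constants depend only on $d$ unless we say otherwise. Unmarked norms use
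counting measure, and $\langle u,v\rangle=\sum_xu(x)\overline{v(x)}$. We put
\[
 \widehat g(\xi)=\sum_{x\in V}g(x)\chi(-B(x,\xi)),\qquad \FT g=q^{-d/2}\widehat g,
\]
so that $\FT$ is unitary.

\subsection{The centered sphere kernel}

Let $\eta$ be the quadratic character of $\F^\times$. Completing the square gives
\begin{equation}\label{eq:gauss}
 \sum_{\xi\in V}\chi\big(sQ(\xi)+B(x,\xi)\big)
 =\omega_Q\,\eta(s)^dq^{d/2}\chi\Big(-\frac{Q(x)}{4s}\Big),\qquad s\ne0,
\end{equation}
where $|\omega_Q|=1$ and $\omega_Q$ does not depend on $s$ or $x$. Define
\[
 \kappa(\xi)=\1_S(\xi)-\frac1q=\frac1q\sum_{s\ne0}\chi\big(s(Q(\xi)-j)\big).
\]
Weil's bound~\cite{Weil} states that
$|\sum_{s\ne0}\eta(s)^d\chi(as+b/s)|\le2\sqrt q$ for $a\ne0$. Since $j\ne0$, this
bound and \eqref{eq:gauss} give
\begin{equation}\label{eq:decay}
 |\widehat\kappa(x)|\le2q^{(d-1)/2}\qquad\text{for every }x\in V.
\end{equation}
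The indicator of an affine hyperplane $H$ is an average of $q$ characters with
coefficients of modulus one. Hence, \eqref{eq:decay} implies
\begin{equation}\label{eq:sizes}
 |S|\approx q^{d-1},\qquad |S\cap H|\lesssim q^{d-2}.
\end{equation}

Define self-adjoint operators $P$ and $K$ by $\FT(Pu)=\1_S\FT u$ and
$\FT(Ku)=\kappa\FT u$. Then $P$ is an orthogonal projection and $P=q^{-1}I+K$. By
\eqref{eq:decay}, the convolution kernel of $K$ is bounded by $2q^{-(d+1)/2}$.
Thus,
\begin{equation}\label{eq:split}
 \|Pu\|_2^2=q^{-1}\|u\|_2^2+\langle Ku,u\rangle,\qquad
 |\langle Ku,u\rangle|\le2q^{-(d+1)/2}\|u\|_1^2.
\end{equation}

The first lemma is a form of the Stein--Tomas argument.

\begin{lemma}\label{lem:peaks}
Suppose that $PF=F$ and $\|F\|_2\le1$. Put
\[
 T=\{x:|F(x)|^2>4q^{-(d+1)/2}\},\qquad G=F\1_T.
\]
Then $\|G\|_2^2\le2/q$, and $\sum_{\xi\in S}|\FT G(\xi+h)|^2\le4/q^2$ for every
$h\in V$.
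\end{lemma}

\begin{proof}
The definition of $T$ gives $\|G\|_1\le\frac12q^{(d+1)/4}\|G\|_2^2$. Let
$G_h(x)=G(x)\chi(-B(x,h))$, so that $\FT G_h(\xi)=\FT G(\xi+h)$. By
\eqref{eq:split},
\begin{equation}\label{eq:Gh}
 \|PG_h\|_2^2\le q^{-1}\|G\|_2^2+\tfrac12\|G\|_2^4.
\end{equation}
Also, $\|G\|_2^2=\langle F,G\rangle=\langle F,PG\rangle\le\|PG\|_2$. With
\eqref{eq:Gh} for $h=0$, this gives $\|G\|_2^2\le2/q$. Substituting this bound in
\eqref{eq:Gh} proves the second assertion.
\end{proof}

The additive energy of $E\subseteq V$ is
\[
 \En(E)=\#\{(x_1,x_2,x_3,x_4)\in E^4:x_1-x_2=x_3-x_4\}
 =q^{-d}\sum_h|\widehat{\1_E}(h)|^4.
\]

\begin{lemma}\label{lem:energy}
If $|g|\le\1_E$, then $\|Kg\|_4^4\le q^{-d}\En(E)$.
\end{lemma}

\begin{proof}
We have $K=q^{-1}\sum_{s\ne0}\chi(-js)U_s$, where $U_s$ is the Fourier multiplier
with symbol $\chi(sQ)$. By \eqref{eq:gauss},
\[
 |U_sg(x)|=q^{-d/2}\Big|\sum_yg(y)\chi\Big(-\frac{Q(x-y)}{4s}\Big)\Big|
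 =q^{-d/2}\Big|\widehat{g_s}\Big(-\frac x{2s}\Big)\Big|,
\]
where $g_s(y)=g(y)\chi(-Q(y)/(4s))$. Since $|g_s|\le\1_E$, expanding the fourth
power gives $\|U_sg\|_4^4\le q^{-d}\En(E)$. The triangle inequality completes the
proof.
\end{proof}

\subsection{Hyperplane sections of the sphere}

\begin{lemma}\label{lem:sections}
Let $L$ be either $V$ or an affine hyperplane of $V$. Let $(L_k)$ be a finite
family of affine hyperplanes of $L$, in which no hyperplane occurs more than
$\nu$ times. For complex numbers $c_k$, put $\Psi=\sum_kc_k(\1_{L_k}-1/q)$. Then
\[
 \sum_{\xi\in S\cap L}|\Psi(\xi)|^2
 \le q^{-2}|L|\,\nu\,\|c\|_2^2+2q^{(d-1)/2}\|c\|_1^2.
\]
\end{lemma}

\begin{proof}
The left side equals $q^{-1}\sum_L|\Psi|^2+\sum_V\kappa\1_L|\Psi|^2$.

For the first sum, let $c(H)$ be the sum of the $c_k$ with $L_k=H$. If $H$ and
$H'$ are not parallel, then $\1_H-1/q$ and $\1_{H'}-1/q$ are orthogonal on $L$.
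Within one parallel class, $\sum_Hc(H)(\1_H-1/q)$ is the projection of
$\sum_Hc(H)\1_H$ onto the functions of mean zero on $L$. Therefore,
\[
 \sum_L|\Psi|^2\le\frac{|L|}q\sum_H|c(H)|^2\le\frac{|L|}q\,\nu\|c\|_2^2.
\]

For the second sum, choose an affine function $\phi_k$ on $V$ whose zero set in
$L$ is $L_k$. On $L$, we have $\1_{L_k}-1/q=q^{-1}\sum_{s\ne0}\chi(s\phi_k)$.
Hence, $\1_L|\Psi|^2$ is a linear combination of characters of $V$ whose
coefficients have absolute sum at most $\|c\|_1^2$. Now apply \eqref{eq:decay}.
\end{proof}

\section{Multiplicities of hyperplane sections}\label{sec:mult}

For $k\ne0$, put
\[
 \ell_k(\xi)=2B(\xi,k)+Q(k),\qquad H_k=\{\xi\in V:\ell_k(\xi)=0\}.
\]
If $\xi\in S$, then $\xi+k\in S$ exactly when $\xi\in H_k$. For
$\Omega\subseteq V\setminus\{0\}$ and $h\in V$, let
\[
 \Omega_h=\{k\in\Omega:h-k\in\Omega\}.
\]
Let $\nu_1(h)$ be the largest number of elements $k\in\Omega_h$ that give the
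same hyperplane $H_k$. For $h\ne0$, let $\nu_2(h)$ be the largest number of
elements $k\in\Omega_h\setminus\F h$ that give the same intersection
$H_k\cap H_h$. Each number is zero if there are no such elements.

\begin{proposition}\label{prop:mult}
For every nonempty $\Omega\subseteq V\setminus\{0\}$,
\[
 \sum_{h}\nu_1(h)+\sum_{h\ne0}\nu_2(h)\lesssim q^d|\Omega|^{1/(d-1)}.
\]
\end{proposition}

\begin{proof}
Choose coordinates in which $Q$ is diagonal. There is an integer
$n\lesssim|\Omega|^{1/(d-1)}$ with $\binom{n+d-1}{d-1}>|\Omega|$. Hence, some
nonzero polynomial $R(x_1,\dots,x_{d-1})$ of degree at most $n$, viewed as a
function on $V$, vanishes on $\Omega$. Let $Z\subseteq V$ be its zero set. The
equation $Q(x)=0$ has at most two solutions $x_d$ for given $x_1,\dots,x_{d-1}$.
The Schwartz--Zippel bound therefore gives
\begin{equation}\label{eq:Z}
 |Z|\le nq^{d-1},\qquad |Z\cap\{Q=0\}|\le2nq^{d-2},\qquad |\{Q=0\}|\le2q^{d-1}.
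\end{equation}
Suppose that $h\notin Z$. Then $R$ does not vanish identically on any variety
containing $h$. Thus, a line through $h$, even one defined only over
$\overline\F$, contains at most $n$ points of $\Omega$. A plane through $h$
contains at most $nq$ points of $\Omega$. By B\'ezout's theorem, an absolutely
irreducible plane conic through $h$ contains at most $2n$.

\emph{The sum of $\nu_1$.}
If $H_{k'}=H_k$, then $k'\in\F k$. For $k'\in\Omega_h$, the point $h-k'$ then lies
in $\Omega$ and on the line $h+\F k$. Hence, $\nu_1(h)\le q$ for all $h$, and
$\nu_1(h)\le n$ for $h\notin Z$. By \eqref{eq:Z}, $\sum_h\nu_1(h)\le2nq^d$.

\emph{The sum of $\nu_2$.}
Let $h\ne0$ and $k\notin\F h$. If $H_{k'}\cap H_h=H_k\cap H_h$, then $\ell_{k'}$
vanishes on this subspace of codimension two. Hence,
$\ell_{k'}=a\ell_k+b\ell_h$ for some $a,b\in\F$. Comparing linear and constant
terms gives
\begin{equation}\label{eq:conic}
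 k'=ak+bh,\qquad Q(ak+bh)=aQ(k)+bQ(h).
\end{equation}
In particular, $k'$ lies in the plane $\Pi$ spanned by $h$ and $k$. Thus,
$\nu_2(h)\le q^2$ for all $h\ne0$, and $\nu_2(h)\le nq$ for $h\notin Z$. By
\eqref{eq:Z}, the vectors $h$ with $Q(h)=0$ contribute at most $4nq^d$.

Now suppose that $Q(h)\ne0$. The coefficient of $b^2$ in \eqref{eq:conic} is
nonzero, so \eqref{eq:conic} defines a conic $\mathcal C\subseteq\Pi$ with at
most $2q$ rational points. It passes through $0$ and $h$. We claim that
$|\mathcal C\cap\Omega_h|\le2n$ if $h\notin Z$. We have seen this when
$\mathcal C$ is absolutely irreducible. Otherwise, $\mathcal C$ is a union of two
lines over $\overline\F$. Their directions are isotropic, because the quadratic
part of \eqref{eq:conic} is $Q|_\Pi$. Since $Q(h)\ne0$, neither line contains both
$0$ and $h$. One line therefore passes through $h$, and it contains at most $n$
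points of $\Omega$. The other passes through $0$. The map $k'\mapsto h-k'$ takes
it to a line through $h$, so it contains at most $n$ points of $\Omega_h$. This
proves the claim.

The vectors $h$ with $Q(h)\ne0$ thus contribute at most $2nq^d+2q|Z|\le4nq^d$.
\end{proof}

\section{The large spectrum of the squared extension}\label{sec:spec}

In this section, $F:V\to\C$ is any function such that
\begin{equation}\label{eq:flat}
 \varphi:=\FT F\qquad\text{satisfies}\qquad|\varphi|\le|S|^{-1/2}\1_S.
\end{equation}
Then $PF=F$ and $\|F\|_2\le1$. Take $T$ and $G$ from Lemma~\ref{lem:peaks}, and put
\[
 F_0=F-G,\qquad w=|F_0|^2=|F|^2-|G|^2.
\]
The Fourier coefficient of $|F|^2$ at $h$ is
$\sum_\xi\varphi(\xi+h)\overline{\varphi(\xi)}$. For $h\ne0$, its modulus is at
most $|S\cap H_h|/|S|$. By \eqref{eq:sizes} and Lemma~\ref{lem:peaks},
\begin{equation}\label{eq:sup}
 \widehat w(0)\le1,\qquad|\widehat w(h)|\lesssim q^{-1}\quad(h\ne0).
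\end{equation}

\begin{proposition}\label{prop:spec}
If $\Omega\subseteq V\setminus\{0\}$ and $\Omega=-\Omega$, then
\[
 \sum_{h\in\Omega}|\widehat w(h)|^2
 \lesssim q^{(d-3)/2}|\Omega|^{1/(2d-2)}+q^{-(d+1)/4}|\Omega|.
\]
\end{proposition}

\begin{proof}
Put $a=\widehat w\1_\Omega$, and assume that $a\ne0$. Define
\[
 W(x)=\sum_ka(k)\chi(B(x,k)),\qquad\text{so that}\qquad\|W\|_2^2=q^d\|a\|_2^2.
\]
Since $F\overline{F_0}=w$, we have
$\|a\|_2^2=\sum_xw(x)\overline{W(x)}=\langle F,WF_0\rangle\le\|P(WF_0)\|_2$. Write
$I(u)=\langle K(WF),Wu\rangle$. Then \eqref{eq:split} and $F_0=F-G$ give
\begin{equation}\label{eq:four}
 \|a\|_2^4\le q^{-1}\|WF_0\|_2^2+|\langle K(WG),WG\rangle|+2|I(G)|+|I(F)|.
\end{equation}

\emph{The first two terms.}
Since $|F_0|^2\le4q^{-(d+1)/2}$, the first term is at most
$4q^{(d-3)/2}\|a\|_2^2$. By \eqref{eq:split} and Lemma~\ref{lem:peaks}, the second
is at most
\[
 2q^{-(d+1)/2}\|W\|_2^2\|G\|_2^2\le4q^{(d-3)/2}\|a\|_2^2.
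\]

\emph{Expansion of $I(u)$.}
We have $\FT(Wu)(\zeta)=\sum_ka(k)\FT u(\zeta-k)$. Hence,
\[
 I(u)=\sum_{\zeta,k,k'}\kappa(\zeta)\,a(k)\overline{a(k')}\,
 \varphi(\zeta-k)\overline{\FT u(\zeta-k')}.
\]
Put $\xi=\zeta-k$ and $h=k-k'$. Only $\xi\in S$ contributes, and then
$\kappa(\zeta)=\1_{H_k}(\xi)-1/q$. Since $\Omega$ is symmetric, we obtain
\begin{equation}\label{eq:I}
 I(u)=\sum_h\sum_{\xi\in S}\varphi(\xi)\overline{\FT u(\xi+h)}
 \sum_{k\in\Omega_h}c_h(k)\Big(\1_{H_k}(\xi)-\frac1q\Big),
\end{equation}
where $c_h(k)=a(k)\overline{a(k-h)}$. These coefficients satisfy
\begin{equation}\label{eq:ch}
 \sum_h\|c_h\|_2^2=\|a\|_2^4,\qquad
 \sum_h\|c_h\|_1=\|a\|_1^2\le|\Omega|\,\|a\|_2^2.
\end{equation}

\emph{The term $I(G)$.}
By \eqref{eq:flat} and Lemma~\ref{lem:peaks},
$\sum_{\xi\in S}|\varphi(\xi)\FT G(\xi+h)|^2\lesssim q^{-d-1}$ for every $h$. Apply
Cauchy--Schwarz in $\xi$, and then Lemma~\ref{lem:sections} with $L=V$. This gives
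\begin{align*}
 |I(G)|&\lesssim q^{-(d+1)/2}\sum_h
 \Big(q^{(d-2)/2}\nu_1(h)^{1/2}\|c_h\|_2+q^{(d-1)/4}\|c_h\|_1\Big)\\
 &\le\Big(q^{-3/2}\Big(\sum_h\nu_1(h)\Big)^{1/2}+q^{-(d+3)/4}|\Omega|\Big)\|a\|_2^2,
\end{align*}
where the last step uses Cauchy--Schwarz in $h$ and \eqref{eq:ch}.

\emph{The term $I(F)$.}
First consider the terms of \eqref{eq:I} with $h=0$ or $k\in\F h$. In these terms,
$k'=k-h$ is a nonzero multiple of $k$. Since
$\sum_\xi|\varphi(\xi)\varphi(\xi+h)|\le1$, they contribute at most
\[
 \sum_k\sum_{k'\in\F^\times k}|a(k)||a(k')|\le q\|a\|_2^2\le q^{(d-3)/2}\|a\|_2^2.
\]
In the remaining terms, $h\ne0$ and $k\notin\F h$. The function
$\varphi(\xi)\overline{\varphi(\xi+h)}$ is supported on $S\cap H_h$, and
\eqref{eq:sizes} gives
\[
 \sum_\xi|\varphi(\xi)\varphi(\xi+h)|^2\le\frac{|S\cap H_h|}{|S|^2}\lesssim q^{-d}.
\]
Each $H_k\cap H_h$ is a hyperplane of $H_h$, so we may apply
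Lemma~\ref{lem:sections} with $L=H_h$. Up to a constant, these terms contribute
at most
\begin{align*}
 &q^{-d/2}\sum_{h\ne0}
 \Big(q^{(d-3)/2}\nu_2(h)^{1/2}\|c_h\|_2+q^{(d-1)/4}\|c_h\|_1\Big)\\
 &\qquad\le\Big(q^{-3/2}\Big(\sum_{h\ne0}\nu_2(h)\Big)^{1/2}
 +q^{-(d+1)/4}|\Omega|\Big)\|a\|_2^2.
\end{align*}

Insert these bounds in \eqref{eq:four}, apply Proposition~\ref{prop:mult}, and
divide by $\|a\|_2^2$.
\end{proof}

Define
\[
 \beta=\max\Big\{1,\frac{d+1}8\Big\},\qquad
 \gamma=\frac{d^2-1}{2d-3}-4=\frac{d^2-8d+11}{2d-3}.
\]

\begin{corollary}\label{cor:spec}
There is a constant $C_0$, depending only on $d$, with the following property.
The set $\Omega^*=\{h\ne0:|\widehat w(h)|>C_0q^{-\beta}\}$ is empty if $d\le7$,
and for $d\ge8$ it satisfies
\[
 \sum_{h\in\Omega^*}|\widehat w(h)|^4\lesssim q^\gamma.
\]
\end{corollary}

\begin{proof}
For $d\le7$, we have $\beta=1$, and the assertion follows from \eqref{eq:sup}. Let
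$d\ge8$ and $\alpha\ge C_0q^{-(d+1)/8}$. The set
$\Omega=\{h\ne0:|\widehat w(h)|>\alpha\}$ is symmetric because $w$ is real.
Proposition~\ref{prop:spec} gives
\[
 \alpha^2|\Omega|\lesssim q^{(d-3)/2}|\Omega|^{1/(2d-2)}+q^{-(d+1)/4}|\Omega|.
\]
If $C_0$ is large enough, the last term can be absorbed on the left. Hence,
\[
 |\Omega|\lesssim\big(q^{(d-3)/2}\alpha^{-2}\big)^\tau,\qquad
 \tau=\frac{2d-2}{2d-3}<2.
\]
Sum over $\alpha=2^iC_0q^{-\beta}$ with $i\ge0$. By \eqref{eq:sup}, only
$\alpha\lesssim1/q$ contributes. Since $4-2\tau>0$, the sum is dominated by its
largest term:
\[
 \sum_{h\in\Omega^*}|\widehat w(h)|^4
 \lesssim q^{\tau(d-3)/2}\sum_{\alpha\lesssim1/q}\alpha^{4-2\tau}
 \lesssim q^{\tau(d+1)/2-4}=q^\gamma.\qedhere
\]
\end{proof}

\section{Level sets and the extension estimate}\label{sec:main}

\subsection{The level set estimate}

\begin{proposition}\label{prop:level}
Let $F$ satisfy \eqref{eq:flat}. If $y>0$ and $|F|^2\ge y$ on a nonempty set $E$,
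then $qy|E|\lesssim|E|^{1/D_d}$.
\end{proposition}

\begin{proof}
Put $\mu=y|E|$, so that $\mu\le1$. We must prove that $|E|\gtrsim(q\mu)^{D_d}$.
This is clear if $\mu\le4/q$. Otherwise, $y|E\cap T|\le2/q<\mu/2$ by
Lemma~\ref{lem:peaks}, so more than half of $E$ lies outside $T$. Replacing $E$ by
$E\setminus T$, we may assume that
\[
 \mu>2/q,\qquad\1_E\le w/y.
\]

\emph{A lower bound for the energy.}
Let $g=F/|F|$ on $E$, and let $g=0$ elsewhere. Then
$\|Pg\|_2\ge\langle F,g\rangle\ge y^{1/2}|E|$. By \eqref{eq:split} and H\"older's
inequality,
\[
 \frac\mu2|E|\le\Big(\mu-\frac1q\Big)|E|\le\langle Kg,g\rangle\le\|Kg\|_4|E|^{3/4}.
\]
Lemma~\ref{lem:energy} now gives
\begin{equation}\label{eq:lower}
 \En(E)\ge\tfrac1{16}\mu^4q^d|E|.
\end{equation}

\emph{An upper bound for the energy.}
Replace two of the four indicators in $\En(E)$ by $w/y$. This gives
\[
 \En(E)\le y^{-2}q^{-d}\sum_h|\widehat{\1_E}(h)|^2|\widehat w(h)|^2.
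\]
In the sum, $h=0$ contributes at most $|E|^2$. By Plancherel, the nonzero
$h\notin\Omega^*$ contribute at most $C_0^2q^{d-2\beta}|E|$. By Cauchy--Schwarz,
the set $\Omega^*$ contributes at most $(q^d\En(E))^{1/2}\Sigma^{1/2}$, where
$\Sigma=\sum_{h\in\Omega^*}|\widehat w(h)|^4$. An inequality
$\En\le X+Y\En^{1/2}$ implies $\En\le2X+Y^2$. Substituting $y=\mu/|E|$, we find
\begin{equation}\label{eq:upper}
 \En(E)\lesssim\mu^{-2}q^{-d}|E|^4+\mu^{-2}q^{-2\beta}|E|^3+\mu^{-4}q^{-d}\Sigma|E|^4.
\end{equation}

\emph{Comparison.}
By \eqref{eq:lower}, \eqref{eq:upper} and Corollary~\ref{cor:spec}, at least one of
the inequalities
\[
 |E|\gtrsim\mu^2q^{2d/3},\qquad
 |E|\gtrsim\mu^3q^{d/2+\beta},\qquad
 |E|\gtrsim\mu^{8/3}q^{(2d-\gamma)/3}
\]
holds. The third is needed only when $d\ge8$. For $d\le7$, the smaller of the
first two exponents of $q$ is $D_d$. For $d\ge8$, we have $\gamma>0$ and
\[
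 \frac{2d-\gamma}3=\frac{3d^2+2d-11}{3(2d-3)}=D_d<\frac d2+\frac{13}{12}<\frac d2+\beta,
\]
so the smallest of the three exponents is again $D_d$. Finally, $D_d\ge3$ and
$\mu\le1$. In every case, $|E|\gtrsim\mu^3q^{D_d}\ge(q\mu)^{D_d}$.
\end{proof}

\subsection{Proof of the extension estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r<\infty$. Fix $\rho$ with $r_d<\rho<r$, and allow implied
constants to depend on $\rho$ and $r$. For $f:S\to\C$, put
\begin{equation}\label{eq:F}
 F=\big(|S|/q^d\big)^{1/2}\ext{f},\qquad\text{so that}\qquad\FT F=|S|^{-1/2}f,
\end{equation}
where $f$ is extended by zero.

\emph{Bounded functions.}
If $|f|\le1$, then $F$ satisfies \eqref{eq:flat}. Apply
Proposition~\ref{prop:level} to $E_t=\{|\ext{f}|>t\}$ with
$y=t^2|S|/q^d\approx t^2/q$. It gives $t^2|E_t|\lesssim|E_t|^{1/D_d}$, that is,
$|E_t|\lesssim t^{-r_d}$. Since $|\ext{f}|\le1$ and $\rho>r_d$, we conclude that
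\begin{equation}\label{eq:infty}
 \|\ext{f}\|_\rho\lesssim\|f\|_\infty.
\end{equation}

\emph{Random rotations.}
Suppose that $|f|\le\1_A$, where $A\subseteq S$ has density $\delta>0$. Put
$M=\lfloor1/\delta\rfloor$. Choose $R_1,\dots,R_M$ independently and uniformly from
the orthogonal group of $Q$, which is transitive on $S$ by Witt's theorem. Let
$N(\xi)$ be the number of $i$ with $\xi\in R_iA$. For each $\xi\in S$, the
expectation of $2^{N(\xi)}$ is $(1+\delta)^M\le e$. We can therefore fix the $R_i$
so that $\max_\xi N(\xi)\lesssim\log q$.

The functions $f_i=f\circ R_i^{-1}$ satisfy $\|\ext{f_i}\|_\rho=\|\ext{f}\|_\rho$.
Let $\epsilon_i$ be independent random signs. Since $\rho\ge2$, for all complex
$z_i$ we have
$\sum_i|z_i|^\rho\le(\sum_i|z_i|^2)^{\rho/2}\le\mathbb E|\sum_i\epsilon_iz_i|^\rho$.
Applying \eqref{eq:infty} to $\sum_i\epsilon_if_i$, we obtain
\[
 M\|\ext{f}\|_\rho^\rho\le\mathbb E\Big\|\sum_i\epsilon_i\ext{f_i}\Big\|_\rho^\rho
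 \lesssim(\log q)^\rho.
\]
Thus, $\|\ext{f}\|_\rho\lesssim\delta^{1/\rho}\log q$.

Now let $f$ be any function with $\|f\|_{L^r(S,d\sigma_j)}\le1$. Then
$\|f\|_{L^\rho(S,d\sigma_j)}\le1$ and $|f|\le|S|$. Split $S$ into $\{|f|\le1\}$ and
$O(\log q)$ sets $\{2^{i-1}<|f|\le2^i\}$, the $i$th of which has density at most
$2^{-(i-1)\rho}$. Applying the preceding bound to each piece gives
\begin{equation}\label{eq:log}
 \|\ext{f}\|_\rho\lesssim(\log q)^2.
\end{equation}

\emph{Removal of the logarithm.}
Since $\|f\|_{L^2(S,d\sigma_j)}\le1$, Lemma~\ref{lem:peaks} applies to the function
$F$ in \eqref{eq:F}. It gives
\[
 \|\ext{f}\|_{L^r(T)}\le\|\ext{f}\|_{L^2(T)}\lesssim q^{1/2}\|G\|_2\lesssim1.
\]
Outside $T$, we have $|\ext{f}|\lesssim q^{-(d-1)/4}$. By \eqref{eq:log},
\[
 \sum_{x\notin T}|\ext{f}(x)|^r\lesssim q^{-(r-\rho)(d-1)/4}(\log q)^{2\rho}\lesssim1.
\]
This proves $R_{S_j}^*(r\to r)\lesssim1$. The formula for $r_d$ when $d\ge8$
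follows from \eqref{eq:Dd}, and $r_d<(2d+4)/d$ because $D_d>d/2+1$.
\end{proof}

\section{The localized conjecture}\label{sec:local}

In this section, $q=p$ is prime and $d=2m\ge2$.

\subsection{Small sumsets and concentration}

\begin{lemma}\label{lem:sumset}
Let $A\subseteq S_j$ and $U\subseteq V$ be nonempty, and let $M$ be a positive
integer with $M|U|\le p^d$. There is a set $E\subseteq V$ of size $M$ such that
\[
 \|\ext{\1_A}\|_{L^2(E)}^2
 \ge\frac M{|S_j|}\cdot\frac{|A||U|}{|A+U|}\,\|\1_A\|_{L^2(S_j,d\sigma_j)}^2.
\]
\end{lemma}

\begin{proof}
Put $\psi=M|\widehat{\1_U}|^2/(p^d|U|)$. Then $0\le\psi\le1$ and
$\sum_x\psi(x)=M$. Let $E$ consist of $M$ points at which $|\widehat{\1_A}|$ is
largest. By Plancherel and Cauchy--Schwarz,
\[
 \sum_{x\in E}|\widehat{\1_A}(x)|^2\ge\sum_x\psi(x)|\widehat{\1_A}(x)|^2
 =\frac M{|U|}\|\1_A*\1_U\|_2^2\ge\frac{M|A|^2|U|}{|A+U|}.
\]
It remains to use $|\ext{\1_A}|=|\widehat{\1_A}|/|S_j|$ and
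$\|\1_A\|_{L^2(S_j,d\sigma_j)}^2=|A|/|S_j|$.
\end{proof}

\subsection{Totally real fields with a prescribed split prime}

For a pro-$2$ group $\mathcal G$, let $\mathsf d(\mathcal G)$ and
$\mathsf r(\mathcal G)$ be the minimal numbers of generators and relations. We
use two classical facts; see \cite[Sections~3.9 and~10.7]{NSW}.
\begin{itemize}
\item (Golod--Shafarevich) If $\mathcal G$ is finite and nontrivial, then
$\mathsf r(\mathcal G)>\mathsf d(\mathcal G)^2/4$.
\item (Shafarevich) Let $\mathcal G$ be the Galois group of the maximal pro-$2$
extension of a real quadratic field that is unramified at all finite and infinite
places. Then $\mathsf d(\mathcal G)<\infty$ and
$\mathsf r(\mathcal G)\le\mathsf d(\mathcal G)+2$.
\end{itemize}
The next lemma is a standard consequence; compare~\cite{HMR,BSSZ}. We include the
proof because we need uniformity in $p$.

\begin{lemma}\label{lem:tower}
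There is an absolute constant $C\ge1$ with the following property. For every
sufficiently large prime $p$ and every $n=2^i\ge2$, there is a totally real field
of degree $n$ and discriminant at most $C^n$ in which $p$ splits completely.
\end{lemma}

\begin{proof}
Fix coprime integers $N_1$ and $N_2$, each a product of twelve distinct primes
congruent to $1$ modulo $4$. If $p\nmid2N_1N_2$, then some
$N\in\{N_1,N_2,N_1N_2\}$ is a square modulo $p$. Thus, $p$ splits in
$\K_0=\mathbb Q(\sqrt N)$, which has discriminant $N$.

Let $\mathcal G$ be the group in Shafarevich's bound for $\K_0$. Adjoining the
square roots of the prime factors of $N$ gives an everywhere unramified extension
of $\K_0$. Hence, $\mathsf d(\mathcal G)\ge11$. Let $\mathcal G'$ be the quotient of
$\mathcal G$ obtained by killing a Frobenius element at each of the two primes of
$\K_0$ above $p$. This adds two relations, so
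\[
 \mathsf d(\mathcal G')\ge9,\qquad
 \mathsf r(\mathcal G')\le\mathsf d(\mathcal G')+4\le\mathsf d(\mathcal G')^2/4.
\]
Therefore, $\mathcal G'$ is infinite and has an open subgroup of index $n/2$. Its
fixed field has degree $n$ over $\mathbb Q$ and is unramified over $\K_0$ at all
places. It is thus totally real and has discriminant $N^{n/2}$. By construction,
$p$ splits completely in it. We may take $C=(N_1N_2)^{1/2}$.
\end{proof}

Let $\K$ be a totally real field of degree $n\ge2$, with discriminant $\Delta$ and
real embeddings $\iota_1,\dots,\iota_n$. Define
\[
 \mathcal B(X)=\{x\in\mathcal O_\K:\max_i|\iota_i(x)|\le X\},\qquad
 \mathcal B^\times(Y)=\{u\in\mathcal O_\K^\times:\max_i\big|\log|\iota_i(u)|\big|\le Y\}.
\]
For $X,Y\ge1$, Lemmas~3.1, 3.3 and~3.5 of~\cite{BSSZ} give
\begin{equation}\label{eq:boxes}
 X^n\Delta^{-1/2}\le|\mathcal B(X)|\le(2X+1)^n,\qquad
 |\mathcal B^\times(Y)|\ge Y^{n-1}n^{-1/2}\Delta^{-1}.
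\end{equation}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
An isometry does not change $\Lambda_{S_j}$, so we may assume that
$Q=u_1v_1+\dots+u_mv_m$. Then $|S_j|=(p^m-1)p^{m-1}\le p^{2m-1}$.

Take $C$ from Lemma~\ref{lem:tower}, and put
\[
 Y=100C^2,\qquad X=e^Y,\qquad\theta=m+1-\vartheta\in(0,1].
\]
Let $n$ be the largest power of two with $(3X)^{2n}\le p^\theta$. Then
$(3X)^{4n}>p^\theta$, and $n\to\infty$ as $p\to\infty$. Let $\K$ be a field of
degree $n$ given by Lemma~\ref{lem:tower}, and let $\pi:\mathcal O_\K\to\F_p$ be
reduction modulo a prime above $p$. Every nonzero element of $\ker\pi$ has norm
divisible by $p$. Since $(2X)^n<p$, the map $\pi$ is injective on $\mathcal B(X)$.

Define subsets of $\F_p^2$ by
\[
 A_0=\{(\pi(u),j\pi(u^{-1})):u\in\mathcal B^\times(Y)\},\qquad
 U_0=\{(\pi(x),j\pi(x')):x,x'\in\mathcal B(X)\}.
\]
The set $A_0$ lies on the hyperbola $u_1v_1=j$. If $u\in\mathcal B^\times(Y)$, then
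$u$ and $u^{-1}$ lie in $\mathcal B(X)$. Hence,
$|A_0+U_0|\le|\mathcal B(2X)|^2$, and \eqref{eq:boxes} gives
\[
 |A_0|\ge\frac{Y^{n-1}}{\sqrt n\,C^n},\qquad
 \frac{X^{2n}}{C^n}\le|U_0|\le(3X)^{2n}\le p^\theta,\qquad
 |A_0+U_0|\le(5X)^{2n}.
\]
For large $p$, it follows that
\begin{equation}\label{eq:gain}
 \frac{|A_0||U_0|}{|A_0+U_0|}\ge\frac{4^n}{Y\sqrt n}\ge2^{n+1}\ge2p^{2c\theta},
 \qquad c=\frac{\log2}{8\log(3X)}.
\end{equation}

Let $L$ be the subspace $v_2=\dots=v_m=0$ in the remaining $2m-2$ coordinates, so
that $|L|=p^{m-1}$. Put $A=A_0\times L\subseteq S_j$, $U=U_0\times L$, and
$M=\lfloor p^\vartheta\rfloor$. Then $M|U|\le p^{\vartheta+\theta+m-1}=p^d$, and
$M\ge p^\vartheta/2$. By Lemma~\ref{lem:sumset} and \eqref{eq:gain},
\[
 p^{2\Lambda_{S_j}(\vartheta)}
 \ge\frac{p^\vartheta}{2p^{2m-1}}\cdot p^{m-1}\frac{|A_0||U_0|}{|A_0+U_0|}
 \ge p^{\vartheta-m+2c\theta}.\qedhere
\]
\end{proof}

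\section{Further remarks}

The first term in \eqref{eq:upper} is the energy of a random set. It prevents our
argument from giving more than $D=2d/3$, which exceeds $d/2+1$ only for $d>6$.
This is why we do not improve \eqref{eq:PX} in dimensions four and six. In
particular, we do not know whether $R_{S_j}^*(\infty\to r)\lesssim1$ holds in
$\F_p^4$ for some $r<3$.

In high dimensions, $D_d-d/2$ tends to $13/12$. Removing the factor
$|\Omega|^{1/(2d-2)}$ from Proposition~\ref{prop:spec} would raise this only to
$7/6$. A further idea is needed to approach the conjectured value $D=d$.

For the localized problem in $\F_p^4$, Theorem~\ref{thm:local} and
\cite[Theorem~1.3]{PX1} give $c\le\Lambda_{S_j}(2)\le1/4+o(1)$. Our constant $c$ is
very small, and the true exponent remains to be determined.

\end{document}
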